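# A short proof of the Hörmander–Grubb theorem on μ-transmission pseudodifferential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a classical elliptic pseudodifferential operator of order $m\in\mathbb C$, with type and factorization index $\mu\in\mathbb C$ relative to a compact smooth domain $\overline\Omega$. Grubb, extending work of Hörmander, proved that the Dirichlet problem for $P$ is Fredholm in the full scale of $L_p$ transmission spaces, and that smooth data give solutions in $\operatorname{dist}(x,\partial\Omega)^\mu C^\infty(\overline\Omega)$. We prove this theorem, in the same generality, from the ordinary pseudodifferential calculus, Lizorkin's multiplier theorem and standard properties of Sobolev spaces. The Boutet de Monvel calculus and order-reducing operators on manifolds are not used, and the Vishik–Eskin estimates are proved along the way. The main point is that two elliptic operators of the same type detect the same boundary regularity, once tangential regularity is known.

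## Introduction

The Dirichlet problem for an elliptic pseudodifferential operator ($\psi$do) $P$ on a smooth domain $\Omega$ asks for a distribution $u$, supported in $\overline\Omega$, with $Pu=f$ in $\Omega$. Vishik and Eskin [VE65], [E81] showed that it is Fredholm in Sobolev spaces whose exponent lies in a short interval, determined by a factorization of the principal symbol. The $L_p$ versions are due to Shargorodsky [S94] and to Chkadua and Duduchava [CD01]. Above that interval a boundary singularity becomes visible; for $(-\Delta)^a$ it is the factor $\operatorname{dist}(x,\partial\Omega)^a$. For operators with the $\mu$-transmission property, the exact solution spaces were found by Hörmander [H65] when $p=2$, and by Grubb [G15] when $1<p<\infty$.

The proof in [G15] first constructs invertible, support-preserving $\psi$do's on the manifold, by means of a parameter-dependent calculus. They reduce $P$ to order and type zero, and the parametrix construction of the $L_p$ Boutet de Monvel calculus [B71], [G90] then applies. The extensions to other function spaces [G14] and to nonsmooth domains [AG23] also rest on versions of that calculus. Proofs that avoid it are known in special cases. See [G22] for constant coefficients on a half-space, with $p=2$ and a bounded range of exponents, and [AR20] for translation-invariant integral operators in Hölder spaces. Here we give a direct proof of the general result.

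Let $\Omega_1$ be a $C^\infty$ manifold of dimension $n\ge2$, and let $\Omega\subset\Omega_1$ be open, with compact closure and smooth boundary. Restriction to $\Omega$ is denoted $r^+$, and extension by zero $e^+$. Let $P$ be a classical $\psi$do of order $m\in\mathbb C$, with symbol $p\sim\sum_{j\ge0}p_j$, where $p_j$ is homogeneous of degree $m-j$. It is *of type* $\mu\in\mathbb C$ when, in local coordinates,
$$
\partial_x^\beta\partial_\xi^\alpha p_j(x,-N)=e^{\pi i(m-2\mu-j-|\alpha|)}\,\partial_x^\beta\partial_\xi^\alpha p_j(x,N),\qquad x\in\partial\Omega,\tag{1}
$$
for all $j,\alpha,\beta$, with $N$ the interior conormal. Suppose that $P$ is elliptic. For $x\in\partial\Omega$ and $\xi$ not parallel to $N$, follow a continuous branch of $\log p_0(x,\xi+\tau N)$, and let $\ell_\pm$ be the limits of $\log p_0(x,\xi+\tau N)-m\log|\tau|$ for $\tau\to\pm\infty$. Then $P$ has *factorization index* $\mu$ when
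$$
\ell_+-\ell_-=\pi i(2\mu-m)\quad\text{for all such }x,\xi.\tag{2}
$$
For $n=2$, this includes the root condition of [G15].

Let $\delta$ be a smooth boundary defining function, positive on $\Omega$. For $\operatorname{Re}\mu>-1$ one sets $\mathcal E_\mu(\overline\Omega)=e^+\delta^\mu C^\infty(\overline\Omega)$. The definition is continued downwards by letting $\mathcal E_{\mu-1}$ be the span of the spaces $D\mathcal E_\mu$, where $D$ runs through the smooth differential operators of order $\le1$. The supported spaces $\dot H_p^s$, the restricted spaces $\overline H{}_p^s$ and the $\mu$-spaces $H_p^{\mu(s)}$ are recalled in Section 1. We write $1/p'=1-1/p$, and $\dot H_p^{s+0}=\bigcup_{\varepsilon>0}\dot H_p^{s+\varepsilon}$.

The following is the main theorem of [G15] (Theorem 2 there, proved as Theorem 4.4).

**Theorem 1.** *Let $P$ be elliptic of order $m\in\mathbb C$, with type and factorization index $\mu\in\mathbb C$. Let $1<p<\infty$ and $s>\operatorname{Re}\mu-1/p'$.*

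*$1^\circ$ If $u\in\dot H_p^{\operatorname{Re}\mu-1/p'+0}(\overline\Omega)$ and $r^+Pu\in\overline H{}_p^{s-\operatorname{Re}m}(\Omega)$, then $u\in H_p^{\mu(s)}(\overline\Omega)$.*

*$2^\circ$ The operator*
$$
r^+P\colon H_p^{\mu(s)}(\overline\Omega)\to\overline H{}_p^{s-\operatorname{Re}m}(\Omega)\tag{3}
$$
*is continuous and Fredholm. Its kernel and index do not depend on $s$ or $p$.*

*$3^\circ$ If $u\in\dot H_p^{\operatorname{Re}\mu-1/p'+0}(\overline\Omega)$ and $r^+Pu\in C^\infty(\overline\Omega)$, then $u\in\mathcal E_\mu(\overline\Omega)$. The operator $r^+P\colon\mathcal E_\mu(\overline\Omega)\to C^\infty(\overline\Omega)$ is Fredholm.*

The proof has three steps.

(a) The space $H_p^{\mu(s)}$ is described by tangential regularity of $u$ together with regularity of $r^+Lu$, where $L=(1-\Delta)^\mu$. Unlike the operator in the usual definition of the space, $L$ is a true $\psi$do.

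(b) If $A$ and $B$ have type $\mu$, and $\widetilde B$ is an ordinary parametrix of $B$, then $A\widetilde B$ has type $0$. A Taylor expansion shows that an operator of type $0$ preserves one-sided regularity of tangentially regular distributions. Thus regularity passes from $r^+Bu$ to $r^+Au$. The choice $(A,B)=(P,L)$ gives the mapping property in (3), and $(A,B)=(L,P)$ gives the regularity in the normal direction.

(c) Tangential regularity and the Fredholm property follow by freezing coefficients. The Wiener–Hopf factorization needed for this is obtained by splitting a Fourier series.

Most of the ingredients have a history. The division into tangential regularity and "partial hypoellipticity at the boundary" is Hörmander's, as is the observation that $(1-\Delta)^\mu$ detects the $\mu$-spaces. We follow here the account of [H65] in [G15, Sect. 4], where his arguments for $p=2$ are described as long and intricate. Expansions of transmission symbols in powers of $\langle\xi'\rangle-i\xi_n$ go back to Vishik and Eskin, cf. [E81, §10], and related mapping properties are in [GH90]. Step (c) is their method, in the anisotropic spaces also used in [S94] and [CD01]. Factorization by passage to the circle is classical, cf. [K58], [B71], [CDD03]. What we add is the reduction (a)–(b), which replaces the boundary calculus by the single Proposition 2.2. That proposition also yields the identification of $\mathcal E_\mu$.

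We take for granted the ordinary $\psi$do calculus [H85, Sect. 18.1] with the interior elliptic estimates in $H^s_p$, and the facts on multipliers, Sobolev spaces and power distributions stated below. No result on pseudodifferential boundary problems is assumed.

*Outline.* Section 1 introduces the spaces and carries out step (a). Step (b) is in Section 2, and step (c) in Section 3. In Section 4 we identify $\mathcal E_\mu$ with the intersection of the $\mu$-spaces and prove Theorem 1.

## 1. Function spaces

### 1.1. Multipliers and anisotropic Sobolev spaces

We write $x=(x',x_n)$, $\mathbb R^n_\pm=\{\pm x_n>0\}$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$. The index $p$ is usually omitted. *A complex number occurring in the exponent of a space stands for its real part*, so that $H^{s-m}$ means $H_p^{s-\operatorname{Re}m}$. Powers of complex numbers are principal values.

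Let $\mathcal M$ be the algebra of functions $a(\xi)$, smooth off the coordinate hyperplanes, with
$$
\|a\|_{\mathcal M}=\max_{\alpha\in\{0,1\}^n}\sup_\xi|\xi^\alpha\partial^\alpha a(\xi)|<\infty .
$$
Lizorkin's theorem [L63] states that $a(D)$ is bounded on $L_p(\mathbb R^n)$, with norm at most $C_p\|a\|_{\mathcal M}$. By differentiation, $\mathcal M$ contains:

- the $S^0_{1,0}$ symbols in $\xi$, in $\xi'$ or in $\xi_n$;
- the functions $\xi_j/|\xi|$ and, for $j<n$, $\xi_j/|\xi'|$;
- every bounded product of complex powers of $|\xi|,|\xi'|,\langle\xi\rangle,\langle\xi'\rangle,\langle\xi_n\rangle$;
- $G(a_1,\dots,a_k)$, when the $a_i$ are in $\mathcal M$ and $G$ is smooth near the closure of their joint range.

Let $H^{s,t}$ be the space with norm $\|u\|_{s,t}=\|\langle D\rangle^s\langle D'\rangle^tu\|_{L_p}$, and let $H^s=H^{s,0}$, with norm $\|u\|_s$. Set $\mathcal M^{d,e}=\langle\xi\rangle^{\operatorname{Re}d}\langle\xi'\rangle^e\mathcal M$. A multiplier in $\mathcal M^{d,e}$ maps $H^{s,t}$ into $H^{s-d,t-e}$, and
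$$
H^{s,t}\subset H^{s-k,t+k},\qquad\mathcal M^{d,e}\subset\mathcal M^{d+k,e-k}\qquad\text{for }k\ge0.\tag{1.1}
$$

**Lemma 1.1.** *Let $a(x,\xi)$ be a $C^\infty$ function of $x$ with values in $\mathcal M^{d,e}$, vanishing for $x$ outside a fixed compact set. Then $\operatorname{OP}(a)\colon H^{s,t}\to H^{s-d,t-e}$ is bounded, with norm controlled by finitely many $x$-derivatives of $a$.*

*Proof.* Fourier transformation in $x$ gives $\operatorname{OP}(a)=(2\pi)^{-n}\int e^{ix\cdot\eta}\,\hat a(\eta,D)\,d\eta$. The norm of $\hat a(\eta,\cdot)$ in $\mathcal M^{d,e}$ is rapidly decreasing in $\eta$. On the space with weight $\varpi(\xi)=\langle\xi\rangle^{s'}\langle\xi'\rangle^{t'}$, multiplication by $e^{ix\cdot\eta}$ has norm at most $C\|\varpi(\cdot+\eta)/\varpi\|_{\mathcal M}$. By Peetre's inequality this grows at most polynomially in $\eta$. ∎

In particular, a properly supported $\psi$do of order $d$ maps $H^{s,t}_{\rm loc}$ into $H^{s-d,t}_{\rm loc}$.

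### 1.2. Plus- and minus-symbols

Let $\dot H^{s,t}$ consist of the elements of $H^{s,t}$ supported in $\overline{\mathbb R}{}^n_+$, and let $\overline H{}^{s,t}=r^+H^{s,t}$, with the quotient norm. We write $r^+w\in\overline H{}^{s,t}_{\rm loc}$ when $r^+\varphi w\in\overline H{}^{s,t}$ for all test functions $\varphi$ on the open set where $w$ is given. The spaces $\dot H^s(\overline\Omega)$ and $\overline H{}^s(\Omega)$ are defined in the same way from $H^s_{\rm loc}(\Omega_1)$.

We use the following standard facts [T95, Ch. 2 and 4]. The space $C_0^\infty(\mathbb R^n_+)$ is dense in $\dot H^s$. The spaces $\overline H{}^s_p$ and $\dot H^{-s}_{p'}$ are dual to each other. For integer $l\ge0$, $\overline H{}^l_p$ is the usual Sobolev space $W^l_p$. Finally,
$$
r^+\colon\dot H^{\tau,t}\to\overline H{}^{\tau,t}\ \text{ is an isomorphism when }-1/p'<\tau<1/p.\tag{1.2}
$$
For $t=0$, (1.2) expresses that the characteristic function of a half-space is a multiplier on $H^\tau$, see [S67]. The general case follows by applying $\langle D'\rangle^t$.

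We call $a\in\mathcal M^{d,e}$ a *plus-symbol* if, for each $\xi'\ne0$, it extends continuously to $\operatorname{Im}\xi_n\le0$, holomorphically in the interior and with polynomial growth. Then $a(D)$ preserves support in $\overline{\mathbb R}{}^n_+$. This follows by Cauchy's theorem for functions in $C_0^\infty(\mathbb R^n_+)$, and by density in general. *Minus-symbols* extend in the same way to $\operatorname{Im}\xi_n\ge0$. They preserve support in $\overline{\mathbb R}{}^n_-$, and hence induce operators on the restricted spaces. With
$$
\chi_\pm=\langle\xi'\rangle\pm i\xi_n,\qquad\Xi_\pm^\nu=\chi_\pm^\nu(D),
$$
the functions $\chi_\pm^\nu\in\mathcal M^{\nu,0}$ are plus- and minus-symbols, respectively, for every $\nu\in\mathbb C$.

A real number $\sigma$ will be called *admissible* when $-1/p'<\sigma-\operatorname{Re}\mu<1/p$.

**Lemma 1.2.** *Let $a=a_-a_+$, where $a_+^{\pm1}\in\mathcal M^{\pm\mu,0}$ are plus-symbols and $a_-^{\pm1}\in\mathcal M^{\pm(m-\mu),0}$ are minus-symbols. Then $r^+a(D)\colon\dot H^{\sigma,t}\to\overline H{}^{\sigma-m,t}$ is an isomorphism, for admissible $\sigma$ and all $t$.*

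*Proof.* It is the composition of the three isomorphisms
$$
\dot H^{\sigma,t}\xrightarrow{\ a_+(D)\ }\dot H^{\sigma-\mu,t}\xrightarrow{\ r^+\ }\overline H{}^{\sigma-\mu,t}\xrightarrow{\ a_-(D)\ }\overline H{}^{\sigma-m,t}.\qquad∎
$$

### 1.3. The μ-spaces

For $s>\operatorname{Re}\mu-1/p'$ one defines, as in [G15, (2)],
$$
H^{\mu(s)}(\overline{\mathbb R}{}^n_+)=\{u\in\dot H^{\mu-1/p'+0}\mid r^+\Xi_+^\mu u\in\overline H{}^{s-\mu}\},
$$
with the norm of $r^+\Xi_+^\mu u$. By Lemma 1.2 with $a_-=1$, it is a Banach space isomorphic to $\overline H{}^{s-\mu}$, and it is continuously embedded in $\dot H^\sigma$ for every admissible $\sigma\le s$.

**Lemma 1.3.** *Let $L=(1-\Delta)^\mu$, and let $\sigma\le s$ be admissible. Then*
$$
H^{\mu(s)}(\overline{\mathbb R}{}^n_+)=\{u\in\dot H^{\sigma,s-\sigma}\mid r^+Lu\in\overline H{}^{s-2\mu}\}.
$$

*Proof.* We have $L=\Xi_-^\mu\Xi_+^\mu$, and $\Xi_-^\mu$ induces isomorphisms of the restricted spaces. Hence $r^+Lu\in\overline H{}^{s-2\mu}$ if and only if $r^+\Xi_+^\mu u\in\overline H{}^{s-\mu}$.

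It remains to see that $u\in H^{\mu(s)}$ implies $u\in\dot H^{\sigma,s-\sigma}$. By (1.1), $r^+Lu\in\overline H{}^{\sigma-2\mu,s-\sigma}$. Lemma 1.2 gives $u_1\in\dot H^{\sigma,s-\sigma}$ with $r^+Lu_1=r^+Lu$, and $u=u_1$ because $r^+L$ is injective on $\dot H^\sigma$. ∎

A chart $U\subset\mathbb R^n$ of $\Omega_1$ is *adapted* if $\Omega$ corresponds to $U\cap\mathbb R^n_+$; we allow $U\subset\mathbb R^n_+$. Choose finitely many adapted charts $U_j$ and functions $\varphi_j\in C_0^\infty(U_j)$ with sum $1$ near $\overline\Omega$. Then $H^{\mu(s)}(\overline\Omega)$ is the Banach space of distributions $u$ supported in $\overline\Omega$ such that every $\varphi_ju$ lies in $H^{\mu(s)}(\overline{\mathbb R}{}^n_+)$. That this is independent of the choices will be a consequence of the proof, see (4.3).

When working in a chart, we tacitly replace each $\psi$do by a properly supported one with the same symbol. This only changes the results by $C^\infty$ functions.

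## 2. Operators of type μ

Let $A$ have order $d$ and symbol $a\sim\sum a_j$. In an adapted chart, $A$ is of type $\mu$ exactly when
$$
a_j(x,-\xi)-e^{\pi i(d-2\mu-j)}a_j(x,\xi)\ \text{ vanishes to infinite order on }\{x_n=0,\ \xi'=0,\ \xi_n>0\}.\tag{2.1}
$$
For example, multiplication by a smooth function is of type $0$, and $L$ is elliptic of order $2\mu$ and type $\mu$.

**Lemma 2.1.** *Types add under composition. If $A$ has order $d$ and type $\mu$, then $A^*$ has type $\bar d-\bar\mu$. If $A$ is also elliptic, its parametrices have type $-\mu$.*

*Proof.* The relation (2.1) can be differentiated, and such relations can be multiplied. Thus the term $\partial_\xi^\alpha a_j\,D_x^\alpha b_k$ in the composition formula satisfies (2.1) with orders and types added, and with $j$ replaced by $j+k+|\alpha|$. The same observation applies to the terms $\partial_\xi^\alpha D_x^\alpha\bar a_j$ of the adjoint symbol. It applies inductively to the terms of the parametrix symbol, beginning with $1/a_0$. ∎

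We fix a cutoff to a neighborhood of the $\xi_n$-axis. Let
$$
z=\langle\xi'\rangle/\chi_-\in\mathcal M^{-1,1},\qquad\kappa(\xi)=\kappa_0(|z|),
$$
where $\kappa_0\in C^\infty(\mathbb R)$ equals $1$ on $]-\infty,\frac14]$ and $0$ on $[\frac12,\infty[$. Since $|z|=\langle\xi'\rangle/\langle\xi\rangle$, the function $\kappa$ is a classical symbol of order $0$, and $|\xi_n|\ge\frac12\langle\xi\rangle$ on its support. Moreover $(1-\kappa)|z|^{-M}\in\mathcal M$, so that
$$
(1-\kappa)\mathcal M^{d,e}\subset\mathcal M^{d-M,e+M}\quad\text{for all }M\ge0.\tag{2.2}
$$

**Proposition 2.2.** *Let $A=\operatorname{OP}(a)$ be classical of order $d\in\mathbb C$ and type $0$ on $\mathbb R^n$, where $a$ is either independent of $x$ or compactly supported in $x$. For $\tau\le s$,*
$$
w\in H^{\tau,s-\tau},\quad r^+w\in\overline H{}^s\quad\Longrightarrow\quad r^+Aw\in\overline H{}^{s-d}.
$$

*Proof.* Subtracting from $w$ an extension of $r^+w$ in $H^s\subset H^{\tau,s-\tau}$, we may assume that $w$ is supported in $\overline{\mathbb R}{}^n_-$.

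*Step 1.* Suppose first that
$$
\partial_{\xi'}^\alpha a_j(x,0,-1)=e^{\pi i(d-j-|\alpha|)}\partial_{\xi'}^\alpha a_j(x,0,1)\quad\text{for all }x\in\mathbb R^n\text{ and all }j,\alpha.\tag{2.3}
$$
This is automatic when $a$ is independent of $x$. By homogeneity, (2.3) means that for both signs of $\xi_n$,
$$
\tfrac1{\alpha!}\partial_{\xi'}^\alpha a_j(x,0,\xi_n)=c_{j\alpha}(x)(-i\xi_n)^{d-j-|\alpha|},
$$
with one and the same smooth coefficient $c_{j\alpha}$.

Fix an integer $M\ge\max\{1,s-\tau\}$. Let $\equiv$ denote equality modulo smooth functions of $x$ with values in $\mathcal M^{d-M,M}$. By (2.2) and Taylor's formula in $\xi'$,
$$
a\equiv\kappa\sum_{j<M}a_j\equiv\kappa\sum_{j+|\alpha|<M}c_{j\alpha}(x)\,\xi'^\alpha(-i\xi_n)^{d-j-|\alpha|}.
$$
Indeed, the Taylor remainder of $a_j$ is a sum of terms $\xi'^\alpha h(x,\xi)$ with $|\alpha|=M-j$, where $h$ is smooth for $\xi_n\neq0$ and homogeneous of degree $d-M$.

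Now $-i\xi_n=\chi_-(1-z)$, and $|z|\le\frac12$ on $\operatorname{supp}\kappa$. Expand $(1-z)^{d-j-|\alpha|}$ to order $M$. The remainder is $z^Mg(z)$ with $g$ holomorphic in the unit disc, and $\kappa z^Mg(z)\in\mathcal M^{-M,M}$. Removing $\kappa$ by (2.2), we obtain
$$
a\equiv b:=\sum_{j+|\alpha|<M}\ \sum_{k<M}c_{j\alpha}(x)\binom{d-j-|\alpha|}{k}\,\xi'^\alpha\chi_-^{d-j-|\alpha|}(-z)^k .
$$
Each term of $b$ is a function of $x$ times a minus-symbol in $\mathcal M^{d,0}$. Hence $r^+\operatorname{OP}(b)w=0$. On the other hand, Lemma 1.1 (or Lizorkin's theorem, if $a$ is independent of $x$) and (1.1) give
$$
\operatorname{OP}(a-b)w\in H^{\tau-d+M,\,s-\tau-M}\subset H^{s-d}.
$$

*Step 2.* Let $a$ be compactly supported in $x$. Take integers $l\ge\max\{0,-\tau,s-\operatorname{Re}d\}$ and $J>n+|\operatorname{Re}d|+2l$. With $\zeta\in C_0^\infty(\mathbb R)$ equal to $1$ near $0$, write
$$
a(x,\xi)=\sum_{k<J}\tfrac1{k!}\zeta(x_n)x_n^k\,\partial_{x_n}^ka(x',0,\xi)+x_n^Ja'(x,\xi),
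$$
where $a'\in S^{\operatorname{Re}d}_{1,0}$ is compactly supported in $x$. The terms of the sum satisfy (2.3), so Step 1 applies to them.

Integration by parts in $\xi$ shows that the kernel $K$ of $\operatorname{OP}(a')$ satisfies
$$
|\partial_x^\alpha\partial_y^\beta K(x,y)|\le C|x-y|^{-k},\quad x\ne y,
$$
for all integers $k\ge0$ with $k>n+\operatorname{Re}d+|\alpha|+|\beta|$. When $x_n>0\ge y_n$, we have $x_n\le|x-y|$. Therefore, in this region,
$$
|\partial_x^\alpha\partial_y^\beta(x_n^JK(x,y))|\le C\langle x-y\rangle^{-n-1}\quad\text{for }|\alpha|,|\beta|\le l.
$$
Since $w\in H^{-l}$ is supported in $\overline{\mathbb R}{}^n_-$, it is a continuous functional on $W^l_{p'}(\mathbb R^n_-)$. On $\mathbb R^n_+$, the function $x_n^J\operatorname{OP}(a')w=\langle w,x_n^JK(x,\cdot)\rangle$ thus has bounded derivatives up to order $l$. Its support is bounded, so it lies in $\overline H{}^l\subset\overline H{}^{s-d}$. ∎

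**Corollary 2.3.** *Let $A$ and $B$ be of type $\mu$ in an adapted chart $U$, of orders $d_A$ and $d_B$, with $B$ elliptic. If $\sigma\le s$ and $u\in H^{\sigma,s-\sigma}_{\rm loc}(U)$, then*
$$
r^+Bu\in\overline H{}^{s-d_B}_{\rm loc}\quad\Longrightarrow\quad r^+Au\in\overline H{}^{s-d_A}_{\rm loc}.
$$

*Proof.* Let $\widetilde B$ be a properly supported parametrix of $B$, and let $\varphi\in C_0^\infty(U)$. If $\psi\in C_0^\infty(U)$ equals $1$ on a sufficiently large compact set, then $\varphi Au=(\varphi A\widetilde B)\psi Bu$ modulo $C_0^\infty$. By Lemma 2.1, $\varphi A\widetilde B$ has order $d_A-d_B$ and type $0$. Apply Proposition 2.2 to $w=\psi Bu$, which lies in $H^{\sigma-d_B,s-\sigma}$ and has $r^+w\in\overline H{}^{s-d_B}$. ∎

## 3. The Vishik–Eskin estimates and tangential regularity

In this section $P$ is as in Theorem 1. We work in an adapted chart $U$, with a boundary point placed at the origin. Let $\varrho(\xi)$ be smooth, equal to $0$ for $|\xi|\le2$ and to $1$ for $|\xi|\ge3$.

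**Lemma 3.1.** *There is a multiplier $a=a_-a_+$ as in Lemma 1.2 such that $a-\varrho\,p_0(0,\cdot)\in\mathcal M^{m-1,0}$.*

*Proof.* Abbreviate $p_0(0,\xi)$ to $p_0(\xi)$. Write $\xi=|\xi|(\omega\cos\theta,\sin\theta)$ with $\omega\in S^{n-2}$ and $|\theta|\le\pi/2$. Then $\chi^0_\pm:=|\xi'|\pm i\xi_n=|\xi|e^{\pm i\theta}$, and
$$
p_0=(\chi_-^0)^{m-\mu}(\chi_+^0)^\mu F,\qquad F(\omega,\theta)=e^{i(m-2\mu)\theta}\,p_0(\omega\cos\theta,\sin\theta).
$$
The last formula makes sense for all real $\theta$. By (2.1), $F(\omega,\theta-\pi)-F(\omega,\theta)$ vanishes to infinite order at $\theta=\pi/2$. So the restriction of $F$ to $|\theta|\le\pi/2$ defines a smooth nonvanishing function on $S^{n-2}\times(\mathbb R/\pi\mathbb Z)$.

When $\theta$ runs from $-\pi/2$ to $\pi/2$, the logarithm of $F$ increases by $\pi i(m-2\mu)+\ell_+-\ell_-$, which is $0$ by (2). Since $F(\omega,\pi/2)$ is independent of $\omega$, it follows that $F$ has a smooth periodic logarithm,
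$$
\log F=\sum_{k\in\mathbb Z}c_k(\omega)e^{2ik\theta},
$$
with coefficients rapidly decreasing in $C^\infty(S^{n-2})$. Set
$$
q_+=\exp\sum_{k\le0}c_ke^{2ik\theta},\qquad q_-=\exp\sum_{k>0}c_ke^{2ik\theta}.
$$
These functions and their reciprocals are smooth functions of $\omega$, $\cos\theta$ and $\sin\theta$, so they belong to $\mathcal M$. The function $e^{-2i\theta}=\chi_-^0/\chi_+^0$ extends holomorphically to $\operatorname{Im}\xi_n<0$, with modulus $\le1$. Hence $q_+^{\pm1}$ are plus-symbols, and similarly $q_-^{\pm1}$ are minus-symbols.

Take $a_+=\chi_+^\mu q_+$ and $a_-=\chi_-^{m-\mu}q_-$. Then
$$
p_0=a\,(1-h_-)^{m-\mu}(1-h_+)^\mu,\qquad h_\pm=(\langle\xi'\rangle-|\xi'|)/\chi_\pm\in\mathcal M^{-1,0}.
$$
Here $|h_\pm|\le\frac12$ on $\operatorname{supp}\varrho$, so $\varrho(p_0-a)\in\mathcal M^{m-1,0}$. Clearly $(1-\varrho)a\in\mathcal M^{m-1,0}$ too. ∎

**Proposition 3.2.** *Let $\sigma$ be admissible and $t\ge0$. There are a neighborhood $V$ of $0$ and a function $\zeta\in C_0^\infty(U)$ such that, for $v\in\dot H^\sigma$ supported in $V$,*
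$$
\|v\|_\sigma\le C\big(\|r^+\zeta Pv\|_{\sigma-m}+\|v\|_{\sigma-1}\big),\tag{3.1}
$$
*and*
$$
v\in H^{\sigma-1,t},\quad r^+\zeta Pv\in\overline H{}^{\sigma-m,t}\quad\Longrightarrow\quad v\in\dot H^{\sigma,t}.\tag{3.2}
$$

*Proof.* Replace the coordinates $x$ by $x/\varepsilon$, and multiply $P$ by $\varepsilon^m$. This does not change the spaces, and the principal symbol becomes $p_0(\varepsilon x,\xi)$. In the new coordinates, let $V=\{|x|<\frac12\}$, and let $\zeta\in C_0^\infty(\{|x|<2\})$ equal $1$ for $|x|\le1$. With $a$ from Lemma 3.1, set
$$
S=\operatorname{OP}\big(\zeta(x)\varrho(\xi)(p_0(\varepsilon x,\xi)-p_0(0,\xi))\big),\qquad T=r^+(a(D)+S).
$$
By Lemma 1.1, $S\colon H^{\sigma,t'}\to H^{\sigma-m,t'}$ has norm $O(\varepsilon)$ for each $t'$. By Lemma 1.2 we can therefore fix $\varepsilon$ such that $T\colon\dot H^{\sigma,t'}\to\overline H{}^{\sigma-m,t'}$ is an isomorphism for both $t'=0$ and $t'=t$.

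We have $a(D)+S=\zeta P+E$, where
$$
E=\big(a(D)-\varrho p_0(0,D)\big)+(1-\zeta)\,\varrho p_0(0,D)+\big(\operatorname{OP}(\zeta\varrho\,p_0(\varepsilon x,\xi))-\zeta P\big).
$$
The first term is a multiplier in $\mathcal M^{m-1,0}$. The second maps distributions supported in $V$ continuously into the Schwartz space. The third is a $\psi$do of order $m-1$. Thus $\|Ev\|_{\sigma-m,t'}\le C\|v\|_{\sigma-1,t'}$ for $v$ supported in $V$.

The invertibility of $T$ for $t'=0$ now gives (3.1). Under the hypotheses of (3.2) we have $Tv\in\overline H{}^{\sigma-m,t}$. Since $T$ is surjective for $t'=t$ and injective for $t'=0$, it follows that $v\in\dot H^{\sigma,t}$. ∎

**Theorem 3.3.** *Let $\sigma$ be admissible.*

*$1^\circ$ The operator $T_\sigma=r^+P\colon\dot H^\sigma(\overline\Omega)\to\overline H{}^{\sigma-m}(\Omega)$ is Fredholm.*

*$2^\circ$ If $u\in\dot H^\sigma(\overline\Omega)$ and $r^+Pu\in\overline H{}^{s-m}(\Omega)$ with $s\ge\sigma$, then $u\in H^{\sigma,s-\sigma}_{\rm loc}(U)$ in every adapted chart $U$.*

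*Proof.* For a cutoff function $\varphi$ we have
$$
r^+P\varphi u=\varphi\,r^+Pu+r^+[P,\varphi]u,\tag{3.3}
$$
where $[P,\varphi]$ has order $m-1$.

$1^\circ$. By a partition of unity, (3.1), (3.3) and the interior elliptic estimate,
$$
\|u\|_\sigma\le C\big(\|r^+Pu\|_{\sigma-m}+\|u\|_{\sigma-1}\big),\qquad u\in\dot H^\sigma(\overline\Omega).
$$
Since $\dot H^\sigma(\overline\Omega)$ is compactly embedded in $\dot H^{\sigma-1}(\overline\Omega)$, the operator $T_\sigma$ has finite-dimensional kernel and closed range.

Its adjoint is $r^+P^*\colon\dot H_{p'}^{m-\sigma}(\overline\Omega)\to\overline H{}_{p'}^{-\sigma}(\Omega)$. The operator $P^*$ is elliptic of order $\bar m$. It has type $\mu^*=\bar m-\bar\mu$ by Lemma 2.1, and factorization index $\mu^*$ by conjugation of (2). Moreover,
$$
(\operatorname{Re}m-\sigma)-\operatorname{Re}\mu^*=\operatorname{Re}\mu-\sigma\in\,]-1/p,1/p'[\,,
$$
so $\operatorname{Re}m-\sigma$ is admissible for $\mu^*$ and $p'$. Hence the adjoint also has finite-dimensional kernel.

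$2^\circ$. Suppose that $u\in H^{\sigma,t_0}_{\rm loc}(U)$, as holds for $t_0=0$. Let $t=\min\{t_0+1,s-\sigma\}$. Then $u\in H^{\sigma-1,t}_{\rm loc}(U)$ by (1.1). By (3.3), $r^+P\varphi u\in\overline H{}^{\sigma-m,t}_{\rm loc}$ for all $\varphi\in C_0^\infty(U)$. So (3.2) shows that $u$ is in $H^{\sigma,t}$ near each boundary point in $U$. In $\Omega$ it is locally in $H^s\subset H^{\sigma,t}$ by ellipticity, and outside $\overline\Omega$ it vanishes. Thus $u\in H^{\sigma,t}_{\rm loc}(U)$. Finitely many steps lead to $t=s-\sigma$. ∎

## 4. Solvability of the Dirichlet problem

We first relate $\mathcal E_\mu$ to the $\mu$-spaces. For $\nu\in\mathbb C$, let $\partial_n^{-\nu}$ be convolution in $x_n$ with $(x_n)_+^{\nu-1}/\Gamma(\nu)$, continued analytically in $\nu$. These operators form a group on the distributions supported in $\overline{\mathbb R}{}^n_+$, and $\partial_n^1=\partial_n$. On tempered distributions with such support,
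$$
e^{-x_n}\partial_n^\nu e^{x_n}=\operatorname{OP}\big((1+i\xi_n)^\nu\big).\tag{4.1}
$$
For these facts see [H83, Sect. 3.2 and Ex. 7.1.17]. The following result is [G15, (4.1)], proved there by asymptotic expansions of Fourier transforms.

**Proposition 4.1.** *For all $\mu\in\mathbb C$, $\ \mathcal E_\mu(\overline\Omega)=\bigcap_sH^{\mu(s)}(\overline\Omega)$.*

*Proof.* By their definition, the spaces $\mathcal E_\mu$ are $C^\infty$-modules, and membership is a local property. It therefore suffices to consider $u$ with compact support in $\overline{\mathbb R}{}^n_+$. Write $\mathcal E_\mu=\mathcal E_\mu(\overline{\mathbb R}{}^n_+)$, with $\delta=x_n$ and no condition at infinity, and write $\overline H{}^\infty=\bigcap_s\overline H{}^s$.

*Step 1: $\mathcal E_\mu=\partial_n^{-\mu}\mathcal E_0$.* For $\operatorname{Re}\lambda>-1$, $\operatorname{Re}\nu>0$ and smooth $f$,
$$
\partial_n^{-\nu}(e^+x_n^\lambda f)=e^+\frac{x_n^{\lambda+\nu}}{\Gamma(\nu)}\int_0^1(1-t)^{\nu-1}t^\lambda f(x',tx_n)\,dt\in\mathcal E_{\lambda+\nu}.
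$$
Also $\partial_n\mathcal E_\lambda\subset\mathcal E_{\lambda-1}$ when $\operatorname{Re}\lambda>0$. Writing $\partial_n^{-\nu}=\partial_n^k\partial_n^{-\nu-k}$ with $k$ large, we see that $\partial_n^{-\nu}\mathcal E_\lambda\subset\mathcal E_{\lambda+\nu}$ whenever $\lambda$ and $\lambda+\nu$ have real parts $>-1$. Applied to $\partial_n^{-\mu}$ and its inverse, this proves the claim for $\operatorname{Re}\mu>-1$.

If the claim holds for $\mu$ and $\mu+1$, then $\mathcal E_\mu$ is stable under tangential derivatives, and $\mathcal E_\mu=\partial_n\mathcal E_{\mu+1}\subset\partial_n\mathcal E_\mu$. Any first-order operator $D$ can be written $\sum\partial_j\circ c_j+c_0$, so $D\mathcal E_\mu\subset\partial_n\mathcal E_\mu$. Hence $\mathcal E_{\mu-1}=\partial_n\mathcal E_\mu$, which is the claim for $\mu-1$.

*Step 2.* Let $v=\operatorname{OP}((1+i\xi_n)^\mu)u$. By Step 1 and (4.1), $u\in\mathcal E_\mu$ if and only if $v\in\mathcal E_0$. In that case $u$ is a smooth function of $x'$ with values in the distributions in $x_n$, and it has compact support. The convolution formula (4.1) then shows that $v$ has bounded support in $x'$ and decays exponentially, with all derivatives, for $x_n\to\infty$. Thus
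$$
u\in\mathcal E_\mu\iff v\in e^+\overline H{}^\infty.\tag{4.2}
$$

*Step 3.* The functions $(1+i\xi_n)^{\pm\mu}$ are plus-symbols in $\mathcal M^{\pm\mu,|\operatorname{Re}\mu|}$. So $u\in\bigcap_t\dot H^{\mu,t}$ if and only if $v\in\bigcap_t\dot H^{0,t}$. These equivalent conditions hold if $v\in e^+\overline H{}^\infty$, and by Lemma 1.3 they hold if $u\in\bigcap_sH^{\mu(s)}$. We may thus assume them. By (4.2), and Lemma 1.3 with $\sigma=\operatorname{Re}\mu$, it remains to show that $r^+v\in\overline H{}^\infty$ if and only if $r^+Lu\in\overline H{}^\infty$.

We have $Lu=b(D)v$ and $v=b^{-1}(D)Lu$, where $b=\langle\xi\rangle^{2\mu}(1+i\xi_n)^{-\mu}$. By (2.2), the multipliers $(1-\kappa)b^{\pm1}$ map $\bigcap_tH^{\tau,t}$ into $\bigcap_sH^s$, for any $\tau$. The symbols $\kappa b^{\pm1}$ are classical of type $0$. Indeed, $\kappa(1+i\xi_n)^\nu$ is classical, and its homogeneous terms near the $\xi_n$-axis are $\binom\nu j(i\xi_n)^{\nu-j}$, so it has type $\nu$. Proposition 2.2 now gives both implications. ∎

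Next comes the mapping property, which does not require ellipticity.

**Proposition 4.2.** *If $P$ has order $m$ and type $\mu$, and $s>\operatorname{Re}\mu-1/p'$, then $r^+P$ is continuous from $H^{\mu(s)}(\overline\Omega)$ to $\overline H{}^{s-m}(\Omega)$.*

*Proof.* Let $\sigma\le s$ be admissible, let $u\in H^{\mu(s)}(\overline\Omega)$, and let $v=\varphi_ju$. By Lemma 1.3, $v\in H^{\sigma,s-\sigma}$ and $r^+Lv\in\overline H{}^{s-2\mu}$. Corollary 2.3 with $A=P$ and $B=L$ gives $r^+Pv\in\overline H{}^{s-m}_{\rm loc}$ in $U_j$, and $Pv$ is smooth off $\operatorname{supp}v$. Summation over $j$ gives $r^+Pu\in\overline H{}^{s-m}(\Omega)$. The continuity follows from the closed graph theorem, since $H^{\mu(s)}(\overline\Omega)$ is continuously embedded in $\dot H^\sigma(\overline\Omega)$. ∎

*Proof of Theorem 1.* $1^\circ$. Choose an admissible $\sigma\le s$ such that $u\in\dot H^\sigma(\overline\Omega)$. Let $U$ be any adapted chart, and let $\varphi\in C_0^\infty(U)$. By Theorem 3.3, $u\in H^{\sigma,s-\sigma}_{\rm loc}(U)$. Corollary 2.3 with $A=L\varphi$ and $B=P$ gives $r^+L\varphi u\in\overline H{}^{s-2\mu}_{\rm loc}$ in $U$. Outside any neighborhood of $\operatorname{supp}\varphi$, $L\varphi u$ agrees with a Schwartz function. Hence $r^+L\varphi u\in\overline H{}^{s-2\mu}$, and $\varphi u\in H^{\mu(s)}(\overline{\mathbb R}{}^n_+)$ by Lemma 1.3. This proves $1^\circ$.

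Together with Proposition 4.2, it shows that for every admissible $\sigma\le s$,
$$
H^{\mu(s)}(\overline\Omega)=\{u\in\dot H^\sigma(\overline\Omega)\mid r^+Pu\in\overline H{}^{s-m}(\Omega)\}.\tag{4.3}
$$
In particular, the space does not depend on the charts used to define it.

$2^\circ$ and $3^\circ$. Intersecting (4.3) over $s$ and using Proposition 4.1, we get
$$
\mathcal E_\mu(\overline\Omega)=\{u\in\dot H^\sigma(\overline\Omega)\mid r^+Pu\in C^\infty(\overline\Omega)\}\tag{4.4}
$$
for every admissible $\sigma$. This contains the regularity assertion in $3^\circ$.

By (4.3) and (4.4), the operators in $2^\circ$ and $3^\circ$ are the restrictions of the Fredholm operator $T_\sigma$ to the full preimages of $\overline H{}^{s-m}(\Omega)$ and $C^\infty(\overline\Omega)$. So both have the finite-dimensional kernel $\mathcal N=\ker T_\sigma$. In both cases the range consists of the data annihilated by the finite-dimensional space $\mathcal N^*=\ker T_\sigma^*$. Since $C^\infty(\overline\Omega)$ is dense in $\overline H{}^{\sigma-m}(\Omega)$, the codimension is $\dim\mathcal N^*$.

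Finally, by (4.4) for $P$ and $P^*$, the spaces $\mathcal N$ and $\mathcal N^*$ are the kernels of $r^+P$ in $\mathcal E_\mu(\overline\Omega)$ and of $r^+P^*$ in $\mathcal E_{\bar m-\bar\mu}(\overline\Omega)$. They are therefore independent of $s$ and $p$. ∎

**Remark 4.3.** Choose a complement of the range of $T_\sigma$ spanned by functions in $C^\infty(\overline\Omega)$, and let $R$ be a corresponding generalized inverse of $T_\sigma$. By (4.3) and the closed graph theorem, $R$ is a parametrix of (3) for all $s\ge\sigma$ at once.

In [G15, (4.10)], a parametrix is also written in terms of the order-reducing operators $\Lambda_\pm^{(\nu)}$ on $\Omega_1$. For a reader who has those operators at hand, that formula is a formal consequence of Theorem 1. First, $\Lambda_+^{(\mu)}$ has order, type and factorization index $\mu$, so (4.3) shows that the global definition [G15, Def. 1.8] of the $\mu$-spaces agrees with the local one. Next, $Q=\Lambda_-^{(\mu-m)}P(\Lambda_+^{(\mu)})^{-1}$ has order, type and index $0$, so $r^+Qe^+$ is Fredholm on $\overline H{}^{s-\mu}(\Omega)$. Its parametrices are carried over to $r^+P$ by the identity
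$$
(r^+Qe^+)\,r^+\Lambda_+^{(\mu)}=\Lambda_{-,+}^{(\mu-m)}\,r^+P,
$$
in which $r^+\Lambda_+^{(\mu)}$ and $\Lambda_{-,+}^{(\mu-m)}$ are isomorphisms.

## References

[AG23] H. Abels and G. Grubb, *Fractional-order operators on nonsmooth domains*, J. London Math. Soc. 107 (2023), 1297–1350.

[AR20] N. Abatangelo and X. Ros-Oton, *Obstacle problems for integro-differential operators: higher regularity of free boundaries*, Adv. Math. 360 (2020), 106931.

[B71] L. Boutet de Monvel, *Boundary problems for pseudo-differential operators*, Acta Math. 126 (1971), 11–51.

[CD01] O. Chkadua and R. Duduchava, *Pseudodifferential equations on manifolds with boundary: Fredholm property and asymptotics*, Math. Nachr. 222 (2001), 79–139.

[CDD03] M. Costabel, M. Dauge and R. Duduchava, *Asymptotics without logarithmic terms for crack problems*, Comm. Partial Differential Equations 28 (2003), 869–926.

[E81] G. Eskin, *Boundary value problems for elliptic pseudodifferential equations*, Amer. Math. Soc., Providence, 1981.

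[G90] G. Grubb, *Pseudo-differential boundary problems in $L_p$ spaces*, Comm. Partial Differential Equations 15 (1990), 289–340.

[G14] G. Grubb, *Local and nonlocal boundary conditions for $\mu$-transmission and fractional elliptic pseudodifferential operators*, Anal. PDE 7 (2014), 1649–1682.

[G15] G. Grubb, *Fractional Laplacians on domains, a development of Hörmander's theory of $\mu$-transmission pseudodifferential operators*, Adv. Math. 268 (2015), 478–528; arXiv:1310.0951.

[G22] G. Grubb, *The principal transmission condition*, Math. Eng. 4 (2022); arXiv:2104.05581.

[GH90] G. Grubb and L. Hörmander, *The transmission property*, Math. Scand. 67 (1990), 273–289.

[H65] L. Hörmander, *Seminar notes on pseudo-differential operators and boundary problems*, Institute for Advanced Study, Princeton, 1965–66.

[H83] L. Hörmander, *The analysis of linear partial differential operators I*, Springer, Berlin, 1983.

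[H85] L. Hörmander, *The analysis of linear partial differential operators III*, Springer, Berlin, 1985.

[K58] M. G. Krein, *Integral equations on the half-line with a kernel depending on the difference of the arguments*, Uspehi Mat. Nauk 13 (1958), no. 5, 3–120.

[L63] P. I. Lizorkin, *$(L_p,L_q)$-multipliers of Fourier integrals*, Dokl. Akad. Nauk SSSR 152 (1963), 808–811.

[S67] R. S. Strichartz, *Multipliers on fractional Sobolev spaces*, J. Math. Mech. 16 (1967), 1031–1060.

[S94] E. Shargorodsky, *An $L_p$-analogue of the Vishik–Eskin theory*, Mem. Differential Equations Math. Phys. 2 (1994), 41–146.

[T95] H. Triebel, *Interpolation theory, function spaces, differential operators*, 2nd ed., J. A. Barth, Leipzig, 1995.

[VE65] M. I. Vishik and G. I. Eskin, *Convolution equations in a bounded region*, Uspehi Mat. Nauk 20 (1965), no. 3, 89–152.
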